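\documentclass[11pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mX}{\mathcal{X}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mT}{\mathbf{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
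\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Asc}{Asc}

\begin{document}
\title{Higher Rank Sheaves on Toric Orbifolds and the Equivariant Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the equivariant Donaldson--Thomas invariants of Gieseker stable sheaves of any rank $r$ on any projective toric threefold as an explicitly weighted sum of iterated residues of the $r$-colored equivariant vertex. The formula holds in $K$-theory and in cohomology, with arbitrary tautological insertions, and on toric orbifolds. On toric varieties it extends to classes with strictly semistable sheaves, by means of Joyce--Song pairs. In dimension two it gives Nekrasov's gluing formula on all projective toric orbifold surfaces. As an example, we obtain the $\chi_y$-genera of moduli spaces of arbitrary rank on Hirzebruch orbifolds.
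\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Invariants of a moduli space of sheaves on a toric variety can be localized to the fixed locus of the torus. In rank $1$ the fixed points are monomial ideals. On a threefold, the resulting sum is the equivariant vertex formalism of D. Maulik, N. Nekrasov, A. Okounkov and R. Pandharipande \cite{MNOP06}, which was extended to orbifolds in \cite{BCY12}.

In higher rank, the fixed locus was described by A. A. Klyachko \cite{Kly90}, M. Perling \cite{Per04} and M. Kool \cite{Koo11}. Its components are GIT quotients of spaces of configurations of subspaces. In low rank one can list them. This is how A. Gholampour, Y. Jiang and M. Kool \cite{GJK17} and W. Wang \cite{Wan18} found Euler characteristics on weighted projective planes and on Hirzebruch orbifolds. On threefolds, A. Gholampour, M. Kool and B. Young \cite{GKY18} treated the rank $2$ components with constant reflexive hull, and found that even these are obstructed.

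One can also write down a sum over $r$-tuples of monomial ideals. On surfaces, Nekrasov \cite{Nek06} proposed that a contour integral of such a sum computes Donaldson invariants. On threefolds, a colored vertex was developed by N. Piazzalunga, A. Sheshmani and S.-T. Yau \cite{PSY26}, who point out that a comparison theorem with the moduli space of stable sheaves is missing. Indeed, no direct sum of ideal sheaves is stable. In this paper we prove such a comparison theorem.

Let $\mX$ be a projective toric orbifold over $\mC$ of dimension $d\in\{2,3\}$, that is, a smooth toric Deligne--Mumford stack with trivial generic stabilizer and projective coarse space. Let $\mT$ be its torus, $X(\mT)$ the character group, and $D_1,\dots,D_n$ the toric divisors in any order. Fix an ample line bundle $H$ on the coarse space and a generating sheaf $\mE$ which is a sum of line bundles. For a variety we take $\mE=\mO$. Stability is defined by
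$$P(\mF,N)=\chi(\mF\otimes\mE^\vee\otimes H^N),\qquad p(\mF)=P(\mF)/\rk\mF .$$
For a numerical class $v$ of rank $r\geq1$, let $\mM(v)$ be the projective moduli scheme of Gieseker semistable sheaves \cite{Nir08}. An \textit{insertion} is the $K$-class $\Phi$ of a $\mT$-equivariant perfect complex on the stack of all torsion free sheaves of class $v$, on which the scalar automorphisms act trivially. This includes the determinant line bundles, the virtual tangent bundle, and all other tautological classes of weight zero.

A \textit{configuration} is an ordered tuple $\bI=(I_1,\dots,I_r)$ of equivariant sheaves
$$I_a=\mO\Big(-\sum_i k_{a,i}D_i\Big)\otimes\mathcal I_{Z_a},$$
where $k_{a,i}\in\mZ$ are the \textit{fluxes} and $Z_a$ is an invariant closed substack of codimension at least $2$. Its class is that of $\bigoplus I_a$. Its \textit{type} is the list of the $n$ multisets $\{k_{1,i},\dots,k_{r,i}\}$. Tensoring by characters gives a free action of $X(\mT)$ on types. Let $(\mC^*)^r$ act on $I_a$ through the character $x_a$, and let $\Phi(\bI)$ be the character of $\mT\times(\mC^*)^r$ on the fiber of $\Phi$ at $\bigoplus I_a$. Put
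$$\sT(\bI)=r-\sum_{a,b}\frac{x_b}{x_a}\,\chi(I_a,I_b),\qquad Z_\Phi(\bI)=\frac{\Phi(\bI)}{\Lambda(\sT(\bI))}.$$
Here $\chi$ is the equivariant Euler form, and $\Lambda(\sum n_uu)=\prod(1-u^{-1})^{n_u}$ for characters $u$. Thus $Z_\Phi$ is the colored vertex measure (Section \ref{sec:vertex}). For a function $f$ of the ratios $x_b/x_a$, set
$$\Res f=\Res_{x_r=1}\cdots\Res_{x_2=1}\ f(1,x_2,\dots,x_r)\,\frac{dx_2}{x_2}\cdots\frac{dx_r}{x_r}.$$

It remains to attach a weight to $\bI$. Let
$$D(\bI)=\{\,1\leq j<r:\ p(I_1\oplus\dots\oplus I_j)<p(v)\,\}.$$
Call $h(I_a)=k_{a,1}$ the \textit{height} of $I_a$. A permutation $\pi$ of $\{1,\dots,r\}$ is \textit{admissible} if $h(I_a)<h(I_b)$ implies $\pi_a<\pi_b$. With $\Asc(\pi)=\{j:\pi_j<\pi_{j+1}\}$, we define
$$w(\bI)=(-1)^{|D(\bI)|}\ \frac{\#\{\pi\text{ admissible}:\ \Asc(\pi)=D(\bI)\}}{\#\{\pi\text{ admissible}\}} .$$

\begin{theorem}\label{main}
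Suppose that every semistable sheaf of class $v$ is stable. Then for every insertion $\Phi$,
$$\chi_\mT\big(\mM(v),\mO^{\vir}\otimes\Phi\big)=\frac1r\sum_{\tau}\ \sum_{\bI}\ w(\bI)\,\Res Z_\Phi(\bI),$$
where $\tau$ runs over representatives of the types modulo $X(\mT)$, and $\bI$ runs over the configurations of type $\tau$ and class $v$. Each inner sum is finite. It vanishes unless $\tau$ is one of the finitely many types of stable toric sheaves of class $v$. If $d=2$, the formula also holds with all heights replaced by $0$.
\end{theorem}

The cohomological version is Corollary \ref{coh}. When there are strictly semistable sheaves, invariants are defined through pairs \cite{Moc09,Joy21}. Let $\mX$ be a variety. Choose $N_0$ such that $\mF\otimes H^{N_0}$ has no higher cohomology for every semistable $\mF$ with $p(\mF)=p(v)$ and $\rk\mF\leq r$. Let $\cP(v)$ be the projective scheme of Joyce--Song pairs \cite{JS12}. Its points are the pairs $(\mF,\ell)$, where $\mF$ is semistable of class $v$, and $\ell\subset H^0(\mF\otimes H^{N_0})$ is a line which does not come from a proper subsheaf with the same $p$. Let $T_{\rel}=\Hom(\ell,H^0(\mF\otimes H^{N_0})/\ell)$, and write $\Lambda(W)=\sum(-1)^i\wedge^iW^\vee$ for a vector bundle $W$.

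\begin{theorem}\label{pairs}
Let $\mX$ be a variety and let $v$ be any class of rank $r\geq 1$. With the same ranges of summation,
$$\chi_\mT\big(\cP(v),\mO^{\vir}\otimes\Lambda(T_{\rel})\otimes\Phi\big)=\sum_{\tau}\ \sum_{\bI}\ P(I_1,N_0)\,w(\bI)\,\Res Z_\Phi(\bI),$$
and all but finitely many inner sums vanish.
\end{theorem}

\begin{remark}
In rank $2$ the weight is
$$w(\bI)=\tfrac12\sgn\big(p(I_1)-p(I_2)\big)+\tfrac12\sgn\big(h(I_1)-h(I_2)\big),$$
where $\sgn(0)$ is $1$ in the first term and $0$ in the second. On a surface with $h=0$, this is a sign rule of the kind proposed in \cite{BFM21}; see also \cite{BBRT16,KPT26}. The rank $2$ wall-crossing terms were identified with Nekrasov functions in \cite{GNY08}. For smooth toric surfaces, a Jeffrey--Kirwan form of Nekrasov's formula in arbitrary rank was recently derived in \cite{JKres26}, and we claim no priority in that case. Our main new cases are threefolds and orbifolds. The sums must be taken type by type, and we make no assertion about other orders of summation.
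\end{remark}

In Section \ref{sec:toric}, we write the fixed locus as a union of GIT quotients of projective schemes $Y_\delta$ by $PGL_r$. The configurations are the fixed points of the maximal torus on $Y_\delta$. This suggests a residue formula in the spirit of \cite{JK95}. On a threefold, however, $\Ext^3$ does not vanish at these points in general, so the natural obstruction theory of $Y_\delta$ is not perfect.

In Section \ref{sec:res}, we study the combinatorics of the residues. The coefficients which occur there are familiar from the solution of the Harder--Narasimhan recursion \cite{Rei03,MPS11}.

In Section \ref{sec:wall}, we overcome the difficulty with $\Ext^3$. We add a full flag which refines the Klyachko filtration along $D_1$, and increase its weights until the moduli space is empty. For this choice of flag, the invariant part of $\Ext^3$ vanishes on all the semistable loci along the way. Master spaces and auxiliary full flags are taken from M. Thaddeus \cite{Tha96}, T. Mochizuki \cite{Moc09} and D. Joyce \cite{Joy21}. The strategy of matching geometric wall-crossing with wall-crossing for residues was used for the Verlinde formula in \cite{ST21}. Different reductions of the rank, by tilt wall-crossing, are known on Calabi--Yau threefolds \cite{FT23} and on certain Fano threefolds \cite{Kar26}.

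In the last section, we prove the two theorems, write out the vertex, and treat $\mP^3$ and the Hirzebruch orbifolds as examples.

\section{Toric Sheaves}\label{sec:toric}

\subsection{Families of Subspaces} ~\\

Let $b_1,\dots,b_n$ be the vectors of the stacky fan of $\mX$ \cite{BCS05}. A maximal cone $\sigma$ gives a chart $\mU_\sigma=[\mC^d/G_\sigma]$ with $G_\sigma$ finite, and $[\mU_\sigma/\mT]=[\mC^d/(\mC^*)^d]$. Hence an equivariant sheaf on $\mU_\sigma$ is a $\mZ^d$-graded module over a polynomial ring, exactly as on a smooth toric variety. We recall the resulting description \cite{Kly90,Per04,Koo11}.

A \textit{toric sheaf} is a $\mT$-equivariant torsion free sheaf $\mF$. Let $V$ be its fiber at the identity of $\mT$. The graded pieces of the local modules are subspaces of $V$. Restriction to a face of $\sigma$ inverts some coordinates, which sends the corresponding degrees to $\infty$. Therefore $\mF$ is the same as a family of subspaces $V(l)\subset V$, indexed by those $l\in(\mZ\cup\{\infty\})^n$ whose finite entries belong to the rays of a cone, such that for some $B>0$:
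\begin{itemize}
\item $V(l)\subset V(l')$ if $l\leq l'$, and $V(\infty,\dots,\infty)=V$;
\item $V(l)=0$ if some $l_i\leq-B$;
\item $V(l)$ does not change when an entry $l_i\geq B$ is replaced by $\infty$.
\end{itemize}
We then say that $\mF$ is \textit{bounded by} $B$. It is determined by the $V(l)$ with $l$ in the finite set $\Pi$ of indices whose finite entries satisfy $|l_i|<B$. Equivariant morphisms are the linear maps preserving all $V(l)$. Saturated equivariant subsheaves correspond to subspaces $U\subset V$, with $U(l)=U\cap V(l)$. For $m\in X(\mT)$, we have
\begin{equation}\label{sections}
H^0\Big(\mF\otimes\mO\big(\textstyle\sum c_iD_i\big)\Big)_m=\displaystyle\bigcap_\sigma V\big((\langle m,b_i\rangle+c_i)_{i\in\sigma}\big),
\end{equation}
where the omitted entries are $\infty$.

The \textit{characteristic function} of $\mF$ is $\delta(l)=\dim V(l)$. By the \v Cech complex it determines $\chi(\mF\otimes L)$ for all line bundles $L$. These generate $K(\mX)$ \cite{BH06}, so $\delta$ determines the numerical class. The \textit{type} of $\mF$ lists, for each $i$, the jumps of the filtration $j\mapsto V(\infty,\dots,j,\dots,\infty)$ with their multiplicities. The toric sheaves of rank $1$ are the sheaves $I_a$ of the introduction, and the two notions of type agree for $\bigoplus I_a$. We write $\delta(\bI)=\sum\delta(I_a)$.

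For $\delta$ of rank $r$, let
$$Y_\delta\subset\prod_{l\in\Pi}Gr(\delta(l),r)$$
be the closed subscheme defined by the inclusions $V(l)\subset V(l')$. In a flat family of toric sheaves, the graded pieces are locally free and the multiplication maps are injective on fibers. So the $V(l)$ are subbundles of $V$, and conversely a system of subbundles defines a flat family. Thus $[Y_\delta/GL_r]$ is the stack of toric sheaves with characteristic function $\delta$. We denote by $K_\delta$ the Grothendieck ring of $PGL_r$-equivariant vector bundles on $Y_\delta$. Since $Y_\delta$ has an equivariant ample line bundle, equivariant perfect complexes have classes in $K_\delta$.

There are only finitely many configurations of given type and class. Indeed, the type leaves finitely many choices for the fluxes. The class then bounds the degrees of the invariant curves in the $Z_a$, which leaves finitely many choices for their pure $1$-dimensional parts. Finally it bounds the remaining lengths.

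\subsection{Stability} ~\\

\begin{proposition}\label{git}
Fix $B$ and $r$. For $N\gg0$ there are positive integers $\kappa_l$, $l\in\Pi$, such that
$$P(\mF,N)=\sum_{l\in\Pi}\kappa_l\dim V(l)$$
for all toric sheaves of rank at most $r$ bounded by $B$. Moreover, the polynomials $p$ of any two such sheaves compare in the same way as their values at $N$.
\end{proposition}

\begin{proof}
These sheaves are parametrized by finitely many $Y_\delta$. This gives the last statement, and allows us to replace $\chi$ by $h^0$. Write $\mE^\vee\otimes H^N=\bigoplus_\nu\mO(\sum_i(Nc_i+e_{\nu,i})D_i)$. For a summand $\nu$ and a weight $m$, put $l_i=\langle m,b_i\rangle+Nc_i+e_{\nu,i}$. The weight space \eqref{sections} is zero unless all $l_i>-B$. In that case $m/N$ is within $O(1/N)$ of the polytope of $H$, and of each facet with $l_i<B$. For $N\gg0$ these facets must meet, so their rays span a cone. Hence the weight space is a single $V(l)$ with $l\in\Pi$. Let $\kappa_l$ be the number of pairs $(\nu,m)$ which give $l$.

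Given $l\in\Pi$, choose a maximal cone $\sigma$ containing its finite entries, and prescribe the value $B$ on the other rays of $\sigma$. Since $\mE$ contains every character of $G_\sigma$, some pair $(\nu,m)$ has these values on $\sigma$. Its remaining entries exceed $B$ for $N\gg0$, because $H$ is ample. Thus $\kappa_l>0$.
\end{proof}

We will use the following form of the Hilbert--Mumford criterion \cite[\S4.4]{MFK94}. Polarize a product of Grassmannians by positive rational weights $\kappa_j$. Then a point $(V_j)$ is semistable if and only if the slope $\sum\kappa_j\dim(U\cap V_j)/\dim U$ of every subspace $0\neq U\subsetneq V$ is at most that of $V$. It is stable if and only if all these inequalities are strict.

The maximal destabilizing subsheaf of a toric sheaf is unique, hence equivariant. So by Proposition \ref{git}, $Y_\delta^{ss}$ is the locus of Gieseker semistable sheaves. Under the hypothesis of Theorem \ref{main}, we have $Y^{ss}_\delta=Y^s_\delta$ for all $\delta$ of class $v$, and we put $\mM_\delta=Y_\delta^s/PGL_r$.

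\subsection{Fixed Loci}\label{sec:fixed} ~\\

The derived moduli stack of sheaves has tangent complex $R\Hom(\mF,\mF)[1]$ \cite{TV07}. Its $\mT$-fixed stack is a derived enhancement of the stack of equivariant sheaves, with tangent complex $R\Hom(\mF,\mF)^\mT[1]$. These stacks are quasi-smooth where $\Ext^3(\mF,\mF)$, resp. $\Ext^3(\mF,\mF)^\mT$, vanishes. All our obstruction theories come from them.

We have $K_\mX=\mO(-\sum D_i)$ equivariantly. Suppose that $\mF$ is semistable and that $\mathcal Q\neq0$ is the image of a map $\mF\to\mF\otimes K_\mX$. Then $\mathcal Q\subsetneq\mathcal Q(\sum D_i)\subset\mF$, so
$$p(\mF)\leq p(\mathcal Q)<p\big(\mathcal Q(\textstyle\sum D_i)\big)\leq p(\mF),$$
which is absurd. By Serre duality, $\Ext^d(\mF,\mF)=0$. Hence the schemes $\mM(v)$ and $\cP(v)$ in the two theorems have perfect obstruction theories, with $T^{\vir}=1-\chi(\mF,\mF)$ and $T^{\vir}=1-\chi(\mF,\mF)+T_{\rel}$ respectively.

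If $I$ is a toric sheaf of rank $1$, then $Y_{\delta(I)}$ is a reduced point. Therefore $\Ext^1(I,I)^\mT=0$ and
\begin{equation}\label{rankone}
1-\chi(I,I)^\mT=-\dim\Ext^2(I,I)^\mT\leq0 .
\end{equation}
So the trivial character has multiplicity at most $0$ in $\sT(\bI)$, and $1/\Lambda(\sT(\bI))$ is well defined. It is zero if this multiplicity is negative.

We use the following facts about a projective scheme $M$ with a perfect obstruction theory.
\begin{itemize}
\item The class $\mO^{\vir}$ depends only on the scheme $M$ and the $K$-class $T^{\vir}$ \cite{Tho22}. It is compatible with products and smooth pullback \cite{Lee04}.
\item If a torus acts and the obstruction theory is equivariant, then
$$\chi(M,\mO^{\vir}\otimes A)=\chi\big(M^{\mathrm{fix}},\mO^{\vir}\otimes A/\Lambda(N^{\vir})\big),$$
where $N^{\vir}$ is the moving part of $T^{\vir}$, and the fixed part is the virtual tangent bundle of $M^{\mathrm{fix}}$ \cite{FG10,Qu18}.
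\end{itemize}

To treat both theorems together, we let $\mH(\mF)\subset V$ be one of the following subspaces, and $\rho$ the corresponding additive function:
\begin{equation}\label{marking}
\mH(\mF)=V,\quad\rho(\mF)=\rk\mF;\qquad\text{or}\qquad\mH(\mF)=H^0(\mF\otimes H^{N_0})_m,\quad\rho(\mF)=\chi(\mF\otimes H^{N_0})_m .
\end{equation}
We denote the second choice by $\mH_m$. On families of semistable toric sheaves with $p(\mF)=p(v)$ and $\rk\mF\leq r$, the spaces $\mH(\mF)$ form a vector bundle of rank $\rho$.

For $\delta$ of class $v$, let $\cP_\delta(\mH)$ be the GIT quotient of the scheme of pairs $\mF\in Y_\delta$, $\ell\in\mP(\mH(\mF))$, where the line $\ell\subset V$ has a small weight $\epsilon>0$. Such a pair is semistable if and only if $\mF$ is semistable and $\ell$ lies in no proper subspace of the same slope. It is then stable.

\begin{proposition}\label{fixed}
In the situations of Theorems \ref{main} and \ref{pairs} respectively, there are isomorphisms of schemes
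$$\mM(v)^\mT\cong\coprod_\delta\mM_\delta,\qquad\cP(v)^\mT\cong\coprod_\delta\coprod_{m\in X(\mT)}\cP_\delta(\mH_m),$$
where $\delta$ runs over representatives of the characteristic functions of class $v$ modulo $X(\mT)$.
\end{proposition}

\begin{proof}
For varieties the first isomorphism is due to Kool \cite{Koo11}. In general, consider a family of stable sheaves or pairs whose classifying map lands in the fixed locus. Its only automorphisms are scalars. So the lifts of elements of $\mT$ to the family form a central extension of $\mT$ by $\mC^*$ over the base. Such an extension is a torus. It splits \'etale locally, and its splittings form a torsor under $X(\mT)$. A splitting is an equivariant structure. Exactly one of them has its characteristic function among the chosen representatives, so these local splittings glue. Conversely, an equivariant family maps to the fixed locus.

For a pair, the line $\ell$ is invariant, and so it lies in a single weight space. The smallest subsheaf with the same $p$ which contains $\ell$ is unique, hence equivariant. Thus the two notions of stability of pairs agree.
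\end{proof}

\section{Iterated Residues}\label{sec:res}

\subsection{Constant Terms} ~\\

Let $S\subset\{1,\dots,r\}$ have $s\geq1$ elements. Let $R_S$ be the ring generated by $x_a/x_b$ and $(1-x_a/x_b)^{-1}$ for $a\neq b$ in $S$. A \textit{word} on $S$ is an ordering $\pi=\pi_1\cdots\pi_s$ of its elements. For $f\in R_S$, let $\pi(f)$ be the constant term of the expansion of $f$ in the region
$$|x_{\pi_1}|\ll|x_{\pi_2}|\ll\dots\ll|x_{\pi_s}| .$$
We extend this linearly to combinations of words, and multiply words on disjoint sets by concatenation. If $\pi$ and $\pi'$ are words on disjoint sets $S_1$ and $S_2$, then $(\pi\pi')(f)$ is computed as follows. Multiply the variables of $S_2$ by $z$, take the constant term of the expansion at $z=\infty$, and apply $\pi\otimes\pi'$. For $(\pi'\pi)(f)$, one expands at $z=0$ instead.

Iterated commutators are iterated residues:
\begin{equation}\label{comm}
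[\dots[[\pi_1,\pi_2],\pi_3],\dots,\pi_s](f)=\Res_{x_{\pi_s}=1}\cdots\Res_{x_{\pi_2}=1}\,f\big|_{x_{\pi_1}=1}\prod_{j\geq2}\frac{dx_{\pi_j}}{x_{\pi_j}} .
\end{equation}
Indeed, the last bracket takes the sum of the residues of $f\,dx_{\pi_s}/x_{\pi_s}$ at the points $x_{\pi_s}=x_{\pi_j}$, $j<s$. By induction, $x_{\pi_1}=1$ and the other earlier variables are integrated over small circles of increasing radii around $1$. The sum of residues is then the integral over one more such circle.

\subsection{Chambers} ~\\

Let $\theta\in\mQ^S$ have sum zero. We call $\theta$ \textit{generic} if its sum over each nonempty proper subset of $S$ is nonzero.

\begin{definition}
For generic $\theta$, put $c_S(\theta)=\sum_\pi c_\pi(\theta)\,\pi$, where
$$c_\pi(\theta)=\prod_{j=1}^{s-1}\Big(\mathbf 1[\pi_j>\pi_{j+1}]-\mathbf 1[\theta_{\pi_1}+\dots+\theta_{\pi_j}<0]\Big).$$
\end{definition}

Thus, if $D$ is the set of $j$ for which the $j$th partial sum is negative, then $c_\pi(\theta)$ is $(-1)^{|D|}$ when $\Asc(\pi)=D$, and $0$ otherwise.

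\begin{proposition}\label{words} ~
\begin{enumerate}
\item If $s\geq2$ and $\theta_a$ is strictly decreasing in $a$, then $c_S(\theta)=0$.
\item Suppose that $S=S_1\sqcup S_2$, and that $S_1,S_2$ are the only nonempty proper subsets on which $\theta$ has sum zero. Let $\theta^\pm$ be generic and close to $\theta$, with $\pm\sum_{a\in S_1}\theta_a^\pm>0$. Then
$$c_S(\theta^+)-c_S(\theta^-)=\big[c_{S_1}(\theta|_{S_1}),\,c_{S_2}(\theta|_{S_2})\big].$$
\item For generic $\theta$ and any $a\in S$,
$$c_S(\theta)=\sum_{\pi_1=a}c_\pi(\theta)\,[\dots[\pi_1,\pi_2],\dots,\pi_s].$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose $c_\pi(\theta)\neq0$. If $\theta_{\pi_1}<0$, then $1$ is an ascent, so $\theta_{\pi_2}<\theta_{\pi_1}<0$. Continuing, all entries are negative, which contradicts $\sum\theta_a=0$. If $\theta_{\pi_1}>0$, all entries are positive in the same way.

(2) The coefficient changes only when $S_1$ or $S_2$ is an initial segment of $\pi$. Only the factor at the end of this segment changes. It changes by $+1$ for $S_1$ and by $-1$ for $S_2$. The other factors are those of the two subwords.

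(3) Join $\theta$ to a decreasing vector by a general path. By (1), (2) and induction on $s$, the element $c_S(\theta)$ is a multilinear Lie polynomial. The commutators $[\dots[\pi_1,\pi_2],\dots,\pi_s]$ with $\pi_1=a$ span the space of such polynomials, by the Jacobi identity. The only word beginning with $a$ in such a commutator is $\pi$ itself. Comparing the coefficients of these words gives the formula.
\end{proof}

\section{Wall-Crossing}\label{sec:wall}

In this section we fix a characteristic function $\delta$ of class $v$, a bound $B$, weights $\kappa_l$ as in Proposition \ref{git}, and a choice of $\mH$ in \eqref{marking}.

\subsection{Flagged Sheaves} ~\\

Write $F(j)=V(j,\infty,\dots,\infty)$ for the filtration along $D_1$. Let $h_1\leq\dots\leq h_r$ be its jumps for the function $\delta$, and let $n(j)=\#\{a:h_a\leq j\}$.

\begin{definition}
A \textit{datum} is a triple $\gamma=(S,\delta',e)$. Here $S\subset\{1,\dots,r\}$ is nonempty, $\delta'$ is an integer function on $\Pi$ with $0\leq\delta'\leq\delta$ and $\delta'(\infty,\dots,\infty)=|S|$, and $e\in\{0,1\}$. A \textit{flagged sheaf} with datum $\gamma$ consists of
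\begin{itemize}
\item a toric sheaf $\mF$ bounded by $B$, with characteristic function $\delta'$;
\item subspaces $0=V_0\subset V_1\subset\dots\subset V_r=V$ with $\dim V_a=|S\cap\{1,\dots,a\}|$, such that
\begin{equation}\label{refine}
F(j)=V_{n(j)}\quad\text{for all }j;
\end{equation}
\item a subspace $\ell\subset\mH(\mF)$ of dimension $e$.
\end{itemize}
For the variant $d=2$, $h=0$, we omit \eqref{refine} and set all $h_a=0$.
\end{definition}

A subspace or quotient of $V$ inherits the structure of a flagged sheaf. Data are additive, where the sum of the label sets is their disjoint union. For rational numbers $\eta_1>\dots>\eta_r$ and $\epsilon>0$, define the slope
$$\mu(\gamma)=\frac1{|S|}\Big(\sum_l\kappa_l\delta'(l)+\sum_{a\in S}\eta_a+e\epsilon\Big).$$
Up to the constant $\eta_r$, this is the Hilbert--Mumford slope for the positive weights $\kappa_l$ on $V(l)$, $\eta_a-\eta_{a+1}$ on $V_a$, and $\epsilon$ on $\ell$. So we have projective GIT quotients $M_\gamma$. As usual, semistable objects of a given slope form an abelian category, and stable objects have only scalar endomorphisms.

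The \textit{walls} of $\gamma$ are the hyperplanes $\mu(\gamma_1)=\mu(\gamma_2)$ for $\gamma=\gamma_1+\gamma_2$. There are finitely many. The linear part of the equation of a wall determines the partition $S=S_1\sqcup S_2$, and for $e=1$ also the part which carries the line. Parameters lying on no wall are \textit{generic}. For them, semistable objects are stable.

We restrict the parameters as follows. If $e=0$, all $\eta_1>\dots>\eta_r$ are \textit{allowed}. If $e=1$, we only consider data with $p(\delta')=p(v)$, and we only allow $(\eta,\epsilon)$ in a small convex neighborhood of $0$. We take it so small that all walls meeting it pass through $0$, and that the sheaf underlying a semistable flagged sheaf is Gieseker semistable.

\subsection{Obstructions} ~\\

The following statement is the reason for condition \eqref{refine}.

\begin{proposition}\label{ext3}
If a flagged sheaf is semistable for some allowed parameters, then $\Ext^3(\mF,\mF)^\mT=0$.
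\end{proposition}

\begin{proof}
There is nothing to prove if $d=2$. If $e=1$, then $\mF$ is semistable and Section \ref{sec:fixed} applies. Let $d=3$ and $e=0$. By Serre duality, we must rule out a nonzero equivariant map $\phi:\mF\to\mF(-\sum D_i)$.

Such a map is an endomorphism of $V$ which preserves all $V(l)$ and satisfies $\phi(F(j))\subset F(j-1)$. By \eqref{refine},
$$\phi(V_a)\subset\phi(F(h_a))\subset F(h_a-1)\subset V_{a-1}.$$
Give $Q=V/\ker\phi$ the quotient structure and $U=\operatorname{im}\phi$ the subspace structure. The isomorphism $Q\to U$ maps $Q(l)$ into $U(l)$ and $Q_a$ into $U_{a-1}\subset U_a$. If $a$ is minimal with $Q_a\neq0$, then $U_{a-1}\neq0=Q_{a-1}$. Since all the weights are positive, $\mu(U)>\mu(Q)$. This contradicts $\mu(U)\leq\mu(V)\leq\mu(Q)$.
\end{proof}

The choice of the flag and of $\ell$ is a smooth fibration over the stack of toric sheaves, restricted to semistable sheaves if $e=1$. Denote its relative tangent bundle by $T_{\rel}$. For $a\in S$, let $L_a=V_a/V_{a-1}$. Scalars act on this line with weight $1$. So for generic parameters, the scheme $M_\gamma$ is the stack of stable flagged sheaves together with a nonzero vector in $L_a$. It is therefore smooth over the stack of toric sheaves. By Proposition \ref{ext3}, it has a perfect obstruction theory with
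$$T^{\vir}=1-\chi(\mF,\mF)^\mT+T_{\rel}.$$
For $A\in K_{\delta'}$, we define
$$J_\gamma(A)=\chi\big(M_\gamma,\mO^{\vir}\otimes\Lambda(T_{\rel})\otimes A\big).$$
We write $J_{\gamma_1}\otimes J_{\gamma_2}$ for the analogous Euler characteristic on $M_{\gamma_1}\times M_{\gamma_2}$.

\subsection{Master Space} ~\\

\begin{proposition}\label{wall}
Take allowed parameters lying on exactly one wall of $\gamma$, with partition $S=S_1\sqcup S_2$. Let $J^\pm_\gamma$ be the invariants of the two adjacent chambers, where the part $S_1$ has the larger slope on the $+$ side. Then
$$J^+_\gamma(A)-J^-_\gamma(A)=\sum_{\gamma_1+\gamma_2=\gamma}(J_{\gamma_1}\otimes J_{\gamma_2})(A_\infty-A_0).$$
The sum is over data $\gamma_i$ with label sets $S_i$ and equal slopes on the wall. The classes $A_\infty$ and $A_0$ are the constant terms of the expansions at $z=\infty$ and $z=0$ of
\begin{equation}\label{kernel}
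A(\mF_1\oplus z\mF_2)\cdot\Lambda\big(z\,\chi(\mF_1,\mF_2)^\mT+z^{-1}\chi(\mF_2,\mF_1)^\mT\big).
\end{equation}
\end{proposition}

\begin{proof}
On the wall, a proper subobject of the same slope has label set $S_1$ or $S_2$. The parameters are generic for $\gamma_1$ and $\gamma_2$, since otherwise they would lie on a second wall of $\gamma$. Hence a strictly semistable object is an extension of two stable objects. These are not isomorphic, as their labels differ. So its automorphism group is $(\mC^*)^2$ if it splits, and $\mC^*$ otherwise.

Choose $a\in S_1$ and $b\in S_2$. Let $\mathbb M$ be the stack of flagged sheaves which are semistable on the wall, together with a nonzero vector $(y_a,y_b)\in L_a\oplus L_b$, subject to two conditions:
\begin{itemize}
\item $y_b\neq0$ if there is a subobject of the same slope with labels $S_1$;
\item $y_a\neq0$ if there is a subobject of the same slope with labels $S_2$.
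\end{itemize}
These objects have no nontrivial automorphisms. Consider the bundle $\mP(L_a\oplus L_b)$ over the projective parameter scheme of flagged sheaves. Perturb the polarization of the wall by a small positive multiple of $\mO(2)\otimes L_a\otimes L_b$. Semistable points then lie over points which are semistable on the wall. One only has to test the one-parameter subgroups of weight zero on the wall, that is, the subobjects of the same slope. For each of them, the new weight is nonzero, and it is destabilizing exactly when the corresponding condition fails. Thus $\mathbb M$ is the GIT quotient by $PGL_{|S|}$, and it is a projective scheme.

Let $\mC^*$ scale $y_a$, with character $z$. By Proposition \ref{ext3}, $\mathbb M$ has an equivariant perfect obstruction theory with
$$T^{\vir}=zL_a+L_b-\chi(\mF,\mF)^\mT+T_{\rel}.$$
Since there are no automorphisms, a family in the fixed scheme is a family of flagged sheaves with a grading for which $y_a$ has degree $-1$ and $y_b$ has degree $0$. The graded pieces are summands of the same slope, so there are at most two. This gives three kinds of fixed loci.
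\begin{enumerate}
\item The locus $y_b=0$ is $M^+_\gamma$. Its normal bundle is a line bundle of weight $z^{-1}$.
\item The locus $y_a=0$ is $M^-_\gamma$. Its normal bundle is a line bundle of weight $z$.
\item The split objects with $y_a,y_b\neq0$ form $\coprod M_{\gamma_1}\times M_{\gamma_2}$. Here the universal sheaf is $z^{-1}(\mF_1\oplus z\mF_2)$.
\end{enumerate}
In each case the fixed part of $T^{\vir}$ is the virtual tangent bundle defined above, so the virtual structure sheaves agree.

Apply localization to $\chi(\mathbb M,\mO^{\vir}\otimes\Lambda(T_{\rel})\otimes A)$. On the third locus, the moving part of $T_{\rel}$ cancels between numerator and denominator, and what remains is \eqref{kernel}. Now take the constant term at $z=0$ minus the constant term at $z=\infty$. The total Euler characteristic is a Laurent polynomial in $z$, so it gives $0$. The first locus has a factor $(1-zL)^{-1}$ with $L$ a line bundle, and gives $J_\gamma^+(A)$. The second gives $-J_\gamma^-(A)$. The third gives $\sum(J_{\gamma_1}\otimes J_{\gamma_2})(A_0-A_\infty)$.
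\end{proof}

\subsection{Closed Formula} ~\\

For a datum $\gamma=(S,\delta',e)$, let $C_\gamma$ be the finite set of tuples $\bI=(I_a)_{a\in S}$ of rank $1$ toric sheaves bounded by $B$, with $\sum\delta(I_a)=\delta'$ and $h(I_a)=h_a$. For $A\in K_{\delta'}$, put
$$g_A(\bI)=\frac{A(\bI)}{\Lambda(\sT(\bI)^\mT)}\in R_S,\qquad\sT(\bI)^\mT=|S|-\sum_{a,b\in S}\frac{x_b}{x_a}\chi(I_a,I_b)^\mT .$$
We define vectors in $\mQ^S$ with sum zero by
$$\begin{array}{ll}
\theta(\bI)_b=P(I_b,N)+\eta_b-\mu(\gamma)&\text{if }e=0,\\[2pt]
\theta(\bI,a)_b=P(I_b,N)+\eta_b+\epsilon\,\mathbf 1[b=a]-\mu(\gamma)&\text{if }e=1\text{ and }a\in S.
\end{array}$$

\begin{proposition}\label{closed}
For generic allowed parameters,
$$J_\gamma(A)=\begin{cases}\displaystyle\sum_{\bI\in C_\gamma}c_S\big(\theta(\bI)\big)\big(g_A(\bI)\big)&\text{if }e=0,\\[14pt]
\displaystyle\sum_{\bI\in C_\gamma}\sum_{a\in S}\rho(I_a)\,c_S\big(\theta(\bI,a)\big)\big(g_A(\bI)\big)&\text{if }e=1.\end{cases}$$
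\end{proposition}

\begin{proof}
We first treat $e=0$ and then $e=1$, each by induction on $|S|$. The allowed region is convex. So it suffices to show that the two sides have the same jumps across walls, and that they agree in one chamber.

Consider a wall as in Proposition \ref{wall}. By induction, the formula holds for $\gamma_1$ and $\gamma_2$. Hence $J_{\gamma_1}\otimes J_{\gamma_2}$ is given by the product of the two formulas, even on classes which are not exterior products. To see this, first push forward along $Y_{\delta_1}\times M_{\gamma_2}\to Y_{\delta_1}$, where $\delta_1$ is the characteristic function of $\gamma_1$. The integrand is a combination of sheaves flat over $Y_{\delta_1}$. So the result is a class in $K_{\delta_1}$, and its formation commutes with restriction to the points $\bI\in C_{\gamma_1}$. Now apply the formula for $\gamma_1$, and then the formula for $\gamma_2$ at each of these points.

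On the right side, the terms which jump are those where $\bI$ is the union of $\bI_1\in C_{\gamma_1}$ and $\bI_2\in C_{\gamma_2}$, for a decomposition occurring in Proposition \ref{wall}. If $e=1$, the index $a$ must also belong to the part carrying the line. On the wall, $\theta$ restricts to the vectors attached to $\bI_1$ and $\bI_2$. By Proposition \ref{words}(2), the jump is $[c_{S_1},c_{S_2}]$ applied to $g_A(\bI)$. After multiplying the variables of $S_2$ by $z$, the function $g_A(\bI)$ is the value of \eqref{kernel} at $(\bI_1,\bI_2)$, divided by $\Lambda(\sT(\bI_1)^\mT)\Lambda(\sT(\bI_2)^\mT)$. The commutator replaces \eqref{kernel} by $A_\infty-A_0$ and then applies $c_{S_1}\otimes c_{S_2}$. Thus the jumps agree.

It remains to find a chamber in which the formula holds.

If $e=0$ and $|S|=1$, then $M_\gamma$ is empty or a reduced point. In the second case $\mO^{\vir}=\Lambda(\Ext^2(I,I)^\mT)$, and the formula follows from \eqref{rankone}.

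If $e=0$ and $|S|\geq2$, take all the gaps $\eta_a-\eta_{a+1}$ very large. The first line of the flag destabilizes, so $M_\gamma$ is empty. Every $\theta(\bI)$ is strictly decreasing, so the right side vanishes by Proposition \ref{words}(1).

If $e=1$, let $\gamma_0=(S,\delta',0)$. Fix a small $\eta$ generic for $\gamma_0$, and take $\epsilon$ much smaller. Then $M_\gamma$ is the bundle $\mP(\mH)$ over $M_{\gamma_0}$. The pushforward of $\Lambda$ of the tangent bundle along the fibers is the Euler number of the fiber. Hence $J_\gamma=\rho(\delta')J_{\gamma_0}$. On the right side, $c_S(\theta(\bI,a))=c_S(\theta(\bI))$ and $\sum_a\rho(I_a)=\rho(\delta')$. So the formula follows from the case $e=0$.
\end{proof}

\begin{proposition}\label{component}
For every $A\in K_\delta$, with $T_{\rel}=\Hom(\ell,\mH/\ell)$,
$$\chi\big(\cP_\delta(\mH),\mO^{\vir}\otimes\Lambda(T_{\rel})\otimes A\big)=\sum_{\delta(\bI)=\delta}\rho(I_1)\,w(\bI)\,\Res g_A(\bI).$$
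\end{proposition}

\begin{proof}
Take $\gamma=(\{1,\dots,r\},\delta,1)$, with $\epsilon$ small and $\eta$ generic and much smaller than $\epsilon$. Then $M_\gamma\to\cP_\delta(\mH)$ is the bundle of full flags satisfying \eqref{refine}. Its fiber has Euler number $W=\prod_j\#\{a:h_a=j\}!$. So the left side is $J_\gamma(A)/W$.

In Proposition \ref{closed}, expand $c_S(\theta(\bI,a))$ by Proposition \ref{words}(3), using the first letter $a$. For a word $\pi$ with $\pi_1=a$, put $\bI'=(I_{\pi_1},\dots,I_{\pi_r})$. Every initial segment of $\pi$ contains $a$. So the $j$th partial sum of $\theta(\bI,a)$ is positive when $p(I'_1\oplus\dots\oplus I'_j)=p(v)$ and $j<r$. By Proposition \ref{git}, it is negative exactly when $j\in D(\bI')$. By \eqref{comm}, the pair $(\bI,\pi)$ therefore contributes
$$\rho(I'_1)\,(-1)^{|D(\bI')|}\ \mathbf 1[\Asc(\pi)=D(\bI')]\ \Res g_A(\bI').$$
The set $C_\gamma$ consists of the configurations with characteristic function $\delta$ and nondecreasing heights. Hence $(\bI,\pi)\mapsto(\bI',\pi)$ is a bijection onto the set of pairs where $\bI'$ is any configuration with $\delta(\bI')=\delta$ and $\pi$ is admissible for $\bI'$. Each $\bI'$ has exactly $W$ admissible permutations. Dividing by $W$ gives $w(\bI')$.
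\end{proof}

\section{Invariants of Moduli Spaces}

\subsection{Localization} ~\\

\begin{proof}[Proof of Theorems \ref{main} and \ref{pairs}]
Under the hypothesis of Theorem \ref{main}, $\cP_\delta(V)$ is a $\mP^{r-1}$-bundle over $\mM_\delta$. So Proposition \ref{component} with $\mH=V$ gives
\begin{equation}\label{onedelta}
\chi(\mM_\delta,\mO^{\vir}\otimes A)=\frac1r\sum_{\delta(\bI)=\delta}w(\bI)\,\Res\frac{A(\bI)}{\Lambda(\sT(\bI)^\mT)}\qquad(A\in K_\delta).
\end{equation}
By Proposition \ref{fixed} and virtual localization, the left side of Theorem \ref{main} is the sum over $\delta$ of the left sides of \eqref{onedelta} for $A=\Phi/\Lambda(N^{\vir})$. Here $N^{\vir}$ is the $\mT$-moving part of $-\chi(\mF,\mF)$. Both $\Phi$ and $N^{\vir}$ are defined on all of $Y_\delta$, as Laurent polynomials in $t\in\mT$ with coefficients in $K_\delta$.

Choose a linear form on $X(\mT)$ which is nonzero on the finitely many weights of $N^{\vir}$, and expand $A$ as a Laurent series in this direction. Each coefficient lies in $K_\delta$, so \eqref{onedelta} applies to it. On the right side, $A(\bI)$ is regular at $x_1=\dots=x_r$, and the residue depends only on finitely many of its Taylor coefficients there. Hence the residue commutes with the expansion in $t$, and \eqref{onedelta} holds for $A$ itself. Its integrand is then $Z_\Phi(\bI)$.

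Now sum over the characteristic functions $\delta$ of class $v$ and type $\tau$, and then over $\tau$. The contribution of $\delta$ vanishes if $\mM_\delta$ is empty. Since $\mM(v)^\mT$ is of finite type, only finitely many types remain. This proves Theorem \ref{main}.

For Theorem \ref{pairs}, apply the same argument to Proposition \ref{component} with $\mH=\mH_m$. The moving part of $T_{\rel}$ cancels between the integrand and the virtual normal bundle. The sum over $m$ of $\chi(I_1\otimes H^{N_0})_m$ is $P(I_1,N_0)$.
\end{proof}

\begin{corollary}\label{coh}
In the situation of Theorem \ref{main}, let $\alpha$ be a polynomial in the equivariant Chern classes of insertions. Write $u_a=c_1(x_a)$, and let $e$ denote the equivariant Euler class. Then
$$\int_{[\mM(v)]^{\vir}}\alpha=\frac1r\sum_\tau\sum_\bI w(\bI)\ \Res_{u_r=0}\cdots\Res_{u_2=0}\ \frac{\alpha(\bI)}{e(\sT(\bI))}\bigg|_{u_1=0}du_2\cdots du_r .$$
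\end{corollary}

\begin{proof}
Let $\nu$ be the virtual dimension of $\mM_\delta$. Apply \eqref{onedelta} to the Adams operations $\psi^kA$, and put $x_a=\exp(u_a)$. By virtual Riemann--Roch \cite{FG10}, the left side is a polynomial in $k$ whose coefficient of $k^\nu$ is $\int_{[\mM_\delta]^{\vir}}\ch_\nu(A)$. On the right, $1/e(\sT(\bI)^\mT)$ is homogeneous of degree $1-r-\nu$, and the iterated residue only sees terms of degree $1-r$. So the coefficient of $k^\nu$ is the weighted sum of the residues of $\ch_\nu(A)(\bI)/e(\sT(\bI)^\mT)$.

The classes $\ch_\nu(A)$ span the polynomials of degree $\nu$ in the Chern classes of elements of $K_\delta$. Polynomials of other degrees give zero on both sides. Thus the cohomological form of \eqref{onedelta} holds for all such polynomials. Apply it to $\alpha/e(N^{\vir})$ and use \cite{GP99}.
\end{proof}

On a variety, Grothendieck--Riemann--Roch shows that $\alpha$ can be any polynomial in the descendents of the normalized universal sheaf.

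\subsection{Colored Vertex}\label{sec:vertex} ~\\

Let $\sigma$ be a maximal cone. The basis of $X(\mT)_\mQ$ dual to its vectors $b_i$ gives fractional characters $s_1,\dots,s_d$. On $\mU_\sigma$, the substack $Z_a$ is a Young diagram $\lambda_a$ if $d=2$, and a plane partition $\lambda_a$, possibly with infinite legs, if $d=3$. Write $s^{k_a}$ for the monomial whose exponents are the fluxes of $I_a$ on the rays of $\sigma$, and put
$$W_\sigma=\sum_ax_as^{k_a},\qquad K_\sigma=\sum_ax_as^{k_a}\sum_{l\in\lambda_a}s^l,\qquad Q_\sigma=\frac{W_\sigma}{\prod_i(1-s_i)}-K_\sigma .$$
Then $Q_\sigma$ is the character of the graded module of $\bigoplus I_a$ on this chart. Taking a graded free resolution and localizing on $\mX$, we get
\begin{equation}\label{vertex}
\sT(\bI)=r-\sum_\sigma\Big[\,Q_\sigma\overline{Q}_\sigma\prod_i(1-s_i^{-1})\Big]^{G_\sigma},
\end{equation}
where the bar inverts all variables and the bracket is the average over $G_\sigma$. For $r=1$ and a smooth threefold, this is the character which is distributed among vertices and edges in \cite{MNOP06}. So every term in Theorem \ref{main} is an explicit function of the fluxes and the partitions.

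\begin{example}
We check the cohomological form of \eqref{onedelta} for the tangent bundle of $\mP^3$. Each of its four filtrations has a line in degree $-1$ and is all of $\mC^3$ in degree $0$. Here $Y_\delta=(\mP^2)^4$, and $\mM_\delta$ is an unobstructed point.

A configuration assigns one of three colors to each of the four lines. Let $n_a$ be the number of lines of color $a$. Then $\deg I_a=n_a$, and $Z_a$ contains a curve as soon as $n_a\geq2$. In $K$-theory, $I_a=\mO+\sum(\mO(D_i)-\mO)$, summed over the lines of color $a$. This gives $\sT(\bI)^\mT=\sum_{a\neq b}(n_a-1)x_b/x_a$, and at $u_1=0$,
$$\frac1{e(\sT(\bI)^\mT)}=-(-1)^{n_2}\,u_2^{n_3-2}\,u_3^{n_2-2}\,(u_3-u_2)^{n_1-2}.$$
The iterated residue is $-(-1)^{n_2}$ if $n_3=1$, it is $(-1)^{n_2}(n_1-2)$ if $n_3=0$, and it vanishes otherwise. The nonzero terms are listed below.
$$\begin{array}{|c|c|c|c|c|}\hline
\text{color on }D_1&(n_1,n_2,n_3)&\text{number}&w&\text{residue}\\\hline
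1&(1,2,1)&3&-1/2&-1\\
1&(1,3,0)&1&-1/2&1\\
3&(3,0,1)&1&1/2&-1\\
3&(2,1,1)&3&1/2&1\\
3&(1,2,1)&3&-1/2&-1\\
3&(0,3,1)&1&-1/2&1\\\hline
\end{array}$$
The total is $3$. Dividing by $r=3$ gives $\int_{\mM_\delta}1=1$, as it should.
\end{example}

\subsection{Generating Functions} ~\\

Let $d=2$. Then $\mM(v)$ is smooth when there are no strictly semistable sheaves. Write $L_{k_a}=\mO(-\sum_ik_{a,i}D_i)$. Expanding \eqref{vertex}, we get $\sT(\bI)=\sT_k+\sum_\sigma N_\sigma$, where
\begin{align*}
\sT_k&=-\sum_{a\neq b}\frac{x_b}{x_a}\,\chi(L_{k_a},L_{k_b}),\\
N_\sigma&=\Big[\,\overline W_\sigma K_\sigma+\frac{W_\sigma\overline K_\sigma}{s_1s_2}-(1-s_1^{-1})(1-s_2^{-1})K_\sigma\overline K_\sigma\Big]^{G_\sigma}.
\end{align*}
Set $\langle\sum n_uu\rangle=\prod\big((1-yu^{-1})/(1-u^{-1})\big)^{n_u}$. Let $[\lambda]$ be the class of the $0$-dimensional quotient of $\bigoplus L_{k_a}$ defined by Young diagrams $\lambda=(\lambda_1,\dots,\lambda_r)$ on $\mU_\sigma$. Then
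$$Z_{\sigma,k}=\sum_\lambda\mathrm q^{-[\lambda]}\langle N_\sigma\rangle$$
is the $K$-theoretic Nekrasov function of $[\mC^2/G_\sigma]$ with adjoint matter, evaluated at the Coulomb parameters $x_as^{k_a}$.

Fix a class $v_0$ of rank $r$. Suppose that no torsion free sheaf of smaller rank has the same linear coefficient of $p$ as $v_0$. For a variety this holds when $\gcd(r,c_1\cdot H)=1$. Then there are no strictly semistable sheaves, and $D(\bI)=D(k)$ depends only on the fluxes. Let $\beta_r(D)$ be the number of permutations of $r$ letters with ascent set $D$.

\begin{corollary}\label{nek}
Let $v$ run over the classes congruent to $v_0$ modulo $0$-dimensional sheaves. Then
$$\sum_v\chi_{-y}(\mM(v))\,\mathrm q^v=\frac{(1-y)^{1-r}}{r\cdot r!}\sum_\tau\sum_k(-1)^{|D(k)|}\beta_r(D(k))\ \mathrm q^{\sum_a[L_{k_a}]}\ \Res\Big(\langle\sT_k\rangle\prod_\sigma Z_{\sigma,k}\Big),$$
where $k$ runs over the fluxes of type $\tau$ with $\sum_a[L_{k_a}]$ congruent to $v_0$. Each power of $\mathrm q$ receives contributions from finitely many $\tau$.
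\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $h=0$ to the coefficients of $\Phi=\sum_i(-y)^i\wedge^i(1-\chi(\mF,\mF))^\vee$. Then $Z_\Phi(\bI)=(1-y)^{1-r}\langle\sT(\bI)\rangle$ and $w=(-1)^{|D|}\beta_r(D)/r!$. The weight does not depend on the Young diagrams, so the sum over them factors over the charts. Finally, $\mT$ acts trivially on the Hodge cohomology of $\mM(v)$.
\end{proof}

The same factorization holds after inserting a determinant line bundle, since its character is a product of a flux term and one monomial for each box. Setting $y=0$ then gives Nekrasov's formula for $K$-theoretic Donaldson invariants.

\begin{example}
Let $\gcd(a,b)=1$ and $f=ia+jb$. The Hirzebruch orbifold $\mP(\mO\oplus\mO(f))\to\mP(a,b)$ of \cite{Wan18} has the vectors $(b,i)$, $(0,1)$, $(-a,j)$, $(0,-1)$. Its four charts have the following data.
$$\renewcommand{\arraystretch}{1.4}\begin{array}{|c|c|c|c|}\hline
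&G_\sigma&s_1&s_2\\\hline
\sigma_1&\mu_b&t_1^{1/b}&t_1^{-i/b}t_2\\
\sigma_2&\mu_a&t_1^{j/a}t_2&t_1^{-1/a}\\
\sigma_3&\mu_a&t_1^{-1/a}&t_1^{-j/a}t_2^{-1}\\
\sigma_4&\mu_b&t_1^{i/b}t_2^{-1}&t_1^{1/b}\\\hline
\end{array}$$
The average over $G_\sigma$ keeps the monomials with integer exponents. With these values, Corollary \ref{nek} expresses the $\chi_y$-genera in every rank through a product of four orbifold Nekrasov functions. At $y=1$, the left side is the generating function of topological Euler characteristics, which was studied for ranks $1$ and $2$ in \cite{Wan18}.
\end{example}

\end{document}
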